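# Phase flip and the threshold of complete synchronization in weakly damped, unidirectionally coupled parametric pendula

Claude

*Autonomous unpublished manuscript*

**Abstract.** A negative conditional Lyapunov exponent together with a phase flip has been proposed as the criterion for complete synchronization of unidirectionally coupled parametrically excited pendula. We prove that for weak damping $B$ it underestimates the required coupling by a factor of four. Let the master move on an oscillating periodic orbit or horseshoe whose solutions are analytic in a complex-time strip of half-width $\sigma$. Negative correlation ends at $k\sim\ln^2(1/B)/4\sigma^2$, and the exponent is negative beyond this coupling. Global complete synchronization sets in only at $k\sim\ln^2(1/B)/\sigma^2$. For arbitrary initial conditions of both pendula, $k\ge C\ln^4(1/B)$ suffices, whereas criteria based on a Lipschitz bound need $k$ of order $B^{-2}$. Non-identical pendula reach generalized synchronization at logarithmic coupling too, with an error of order $|\Delta A|/k$.

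## I. Introduction

Synchronization is among the best studied collective effects in nonlinear dynamics. Pecora and Carroll [1] showed that one chaotic system can be made to follow another. The sign of the largest conditional Lyapunov exponent $\lambda_1^c$ has been the usual test ever since.

Several synchronized states are distinguished [2], and three occur here. In complete synchronization (CS) the slave converges to the master. In generalized synchronization (GS) it forgets its initial state [3]. In almost synchronization (AS) it stays close to the master.

The phase flip, an abrupt change between anti-phase and in-phase motion, is known mainly from delay-coupled oscillators [4]. Satpathy and Ganguli [5] found it numerically in parametric pendula coupled without delay, and located it by a change of sign of the Pearson correlation coefficient. At damping $B=1$ they observed that $\lambda_1^c<0$ does not always give CS. They concluded that CS is ensured once the flip has also occurred. For non-identical pendula they reported AS at a coupling that grows linearly with the mismatch (see also [6]).

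Negative exponents are known to give only local information [2,7,8]. Global results have been obtained from Lyapunov functions and matrix inequalities [9]. For example, Haraux's criterion for a damped oscillator with bounded variable stiffness [10] gives CS for the pendula below when $k>1+A+(1+A)^2/B^2$. We know of no earlier result on the true size of the global threshold, or on its distance from the flip.

The present work determines both as $B\to0$. We use a version of Neishtadt's averaging [11]. The idea that complex-time singularities fix the size of its remainder appears in [12,13], and their link to high-frequency spectra in [14]. Section II treats identical pendula, Section III treats non-identical pendula, and Section IV summarizes the results and their limits.

## II. Coupled identical pendula

The master and slave of [5] obey

$$
\begin{aligned}
&\ddot x_1+B\dot x_1+p(t)\sin x_1=0,\\
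&\ddot x_2+B\dot x_2+p(t)\sin x_2=k(x_1-x_2),
\end{aligned}\tag{1}
$$

with $p(t)=1+A\cos\omega t$ and fixed $A,\omega>0$. We call $x=x_1$ the *drive*. The error $u=x_2-x_1$ satisfies

$$
\ddot u+B\dot u+ku+g(t,u)=0,\qquad g=p\,[\sin(x+u)-\sin x].\tag{2}
$$

We write $L=\ln(1/B)$ and $S_\sigma=\{|\operatorname{Im}t|<\sigma\}$. Constants $c,C$ never depend on $B$ or $k$. A *bounded solution* is one defined for all real $t$, with $\dot x,u,\dot u$ bounded.

**Theorem 1.** *There is $C=C(A,\omega)$ such that, for all small $B$ and all $k\ge CL^4$, every solution of (1) has $(u,\dot u)\to0$.*

The exact threshold depends on the motion of the master. Let $\Lambda_0$ be an invariant set of the undamped master in the space $(x\bmod2\pi,\ \dot x,\ t\bmod 2\pi/\omega)$, of one of two kinds:

- a nonconstant periodic orbit with no Floquet multiplier equal to 1;
- a horseshoe, that is, a nontrivial hyperbolic basic set.

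Both kinds continue to nearby invariant sets $\Lambda_B$ for small $B$ [15]. The *width* $\sigma$ of $\Lambda_0$ is the largest number such that all its drives are holomorphic in $S_\sigma$. We call $\Lambda_0$ *oscillating* if it contains no equilibrium and lifts to a compact invariant set with $x\in\mathbb R$.

We define three thresholds. Each is the least coupling above which the stated property holds for every drive in $\Lambda_B$.

- $k_{\rm LE}$: the synchronous state has $\lambda_1^c<0$.
- $k_{\rm PF}$: for every initial state of the slave, the Pearson coefficient of $x_1,x_2$ over $[0,t]$ is positive for all large $t$.
- $k_{\rm CS}$: for every initial state of the slave, $(u,\dot u)\to0$.

Thus no phase flip, as detected in [5], can occur above $k_{\rm PF}$.

**Theorem 2.** *The width $\sigma$ is finite. Suppose that $p$ has no zero on $\operatorname{Im}t=\sigma$, which is automatic for $A\ge1$. Then, as $B\to0$,*

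$$
k_{\rm CS}=(1+o(1))\frac{L^2}{\sigma^2},\qquad k_{\rm LE}\le(1+o(1))\frac{L^2}{4\sigma^2}.
$$

*If $\Lambda_0$ is oscillating, then also*

$$
k_{\rm PF}=(1+o(1))\frac{L^2}{4\sigma^2},\qquad\text{so that}\qquad \frac{k_{\rm CS}}{k_{\rm PF}}\to4 .
$$

*For every small $B$ there are a coupling $k=(1+o(1))L^2/\sigma^2$ and a periodic drive in $\Lambda_B$ for which an open set of slave states converges to a non-synchronous periodic motion.*

We prove the upper bounds first and then construct responses that attain them. At the end of the section we show that suitable drives exist.

**Averaging with the exact exponent.** Let $\mathcal R_\theta$ be a flow in the plane with generator $X_0$. We need two cases.

- (O) $\mathcal R_\theta$ is rotation, and $K$ is a closed disc about the origin.
- (R) $\mathcal R_\theta$ is translation along the first axis, and $K$ is that axis. Vector fields and Hamiltonians are then $2\pi$-periodic in the first coordinate.

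Let $D_r$ be the complex $r$-neighborhood of $K$, and let $\|\cdot\|_r$ be the supremum on $D_r\times S_\sigma$. All fields are holomorphic, and real for real arguments.

**Lemma 1.** *Consider $\dot z=\Omega X_0+\ell(z)+f(z,t)$, where $\ell$ is affine and $\mathcal R_\theta$-invariant, and $f$ is Hamiltonian with $\|f\|_2\le\mu$. Put $\varepsilon=\mu+\|\ell\|_2$. Suppose that $\sigma\Omega\ge1$, $0<\delta\le\frac12$, and $N\ge1$ is an integer with $\varepsilon N\le c\delta\Omega$. Then a substitution $z=\Psi(\zeta,t)$ with $\|\Psi-\zeta\|_1\le C\mu/(\delta\Omega)$ gives*

$$
\dot\zeta=\Omega X_0+\ell+h+r .\tag{3}
$$

*Here $h$ is Hamiltonian and $\mathcal R_\theta$-invariant, with $\|h\|_1\le2\mu$. For real $t$ and $\zeta\in D_1$,*

$$
|r|\le C\mu\,(e^{-(1-\delta)\sigma\Omega}+e^{-N}).
$$

*In case (O), if $f(0,t)=0$, then $\Psi(0,t)=r(0,t)=0$ and, for real $t$,*

$$
|\partial_\zeta r(0,t)|\le C\mu\,(e^{-(2-\delta)\sigma\Omega}+e^{-N}).
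$$

*The constants are absolute.*

*Proof.* Put $b=\delta\Omega$, and let $\varphi(s)$ be the multiple of $(\sin(bs/4)/s)^4$ with integral one. It is entire, and

$$
\int|s|\varphi(s)\,ds\le C/b,\qquad\int|\varphi(s+iy)|\,ds\le Ce^{b|y|}.\tag{4}
$$

Let $Z=\partial_t+\Omega X_0$, and let $Y_s$ be the pull-back by its time-$s$ flow. This preserves all the norms. Define

$$
Pf=\int\varphi(s)Y_sf\,ds,\qquad \chi=\int\psi(s)Y_sf\,ds,\qquad \psi(s)=\int_{-\infty}^s\varphi-\mathbf 1_{s>0}.
$$

Integration by parts gives $[Z,\chi]=f-Pf$, and (4) gives $\|\chi\|\le C\|f\|/b$.

Start with $f_0=f$. Suppose that after $n$ steps the field is $Z+\ell_n+f_n$, where $\ell_n=\ell+P(f_0+\dots+f_{n-1})$ and $\|f_j\|_{2-j/N}\le\mu e^{-j}$ for $j\le n$. Form $\chi$ from $f_n$, and let $\Phi_s$ be its flow with $t$ frozen. Then $\Phi_1$ transforms the field into $Z+\ell_{n+1}+f_{n+1}$, with

$$
f_{n+1}=(\Phi_1^*-1)(\ell_n+f_n)-\int_0^1(\Phi_s^*-1)(f_n-Pf_n)\,ds .
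$$

This field is Hamiltonian, because $\ell$ has constant divergence and so $[\chi,\ell]$ is Hamiltonian.

For small $c$ the product $N\|\chi\|$ is small. By Cauchy's estimates, $\Phi_s^*-1$ has norm at most $CN\|\chi\|$ when the domain is reduced by $1/N$. Hence $\|f_{n+1}\|\le CN\varepsilon\|f_n\|/b\le\mu e^{-n-1}$. Summing the displacements bounds $\Psi-\zeta$.

After $N$ steps the field is $Z+\ell+Pa+f_N$, where $a=\sum_{n<N}f_n$ and $\|a\|_1\le2\mu$. Split $a$ into harmonics with $\mathcal R_\theta^*a_j=e^{ij\theta}a_j$. Then

$$
Pa_j(\zeta,t)=\int\varphi(s)\,e^{ij\Omega s}a_j(\zeta,t+s)\,ds .
$$

For real $t$ and $j\ne0$, move the contour towards $\operatorname{Im}s=\sigma\operatorname{sign}j$. By (4), $|Pa_j|\le C\mu e^{-(|j|-\delta)\sigma\Omega}$. We take $h=Pa_0$ and $r=\sum_{j\ne0}Pa_j+f_N$.

If $f(0,t)=0$ in case (O), every field in the construction vanishes at the origin. A linear field has only the harmonics $0,\pm2$, which gives the last estimate. ∎

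The construction is holomorphic in any parameter on which $f$ depends holomorphically, with the same estimates.

**Sufficient conditions.** Put $\Omega=\sqrt{k-B^2/4}$ and $z=(u,(\dot u+Bu/2)/\Omega)$. Equation (2) becomes

$$
\dot z=\Omega(z_2,-z_1)-\tfrac B2z+\bigl(0,-g(t,z_1)/\Omega\bigr).\tag{5}
$$

This form shows why the bound $|g|\le|p||u|$ cannot give Theorem 1. With $\theta$ the polar angle of $z$, that bound allows $g=-|p|u\sin2\theta$. For large $\Omega$, $|z|$ then grows at the rate $-B/2+(\langle|p|\rangle+o(1))/4\Omega$, where $\langle\cdot\rangle$ is the time average. Every criterion using only this bound therefore needs $k\ge cB^{-2}$.

**Proposition 1.** *Fix $\delta\in(0,\frac12]$, $M_0$ and an upper bound for $\sigma$. Let the drive be holomorphic in $S_\sigma$ with $|\operatorname{Im}x|\le M_0$, and put $q=e^{-(1-\delta)\sigma\Omega}$. The following hold for small $B$ and large $\Omega$.*

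1. *If $q^2\le B$, then $\lambda_1^c\le-B/4$.*
2. *If $q^2\le B$ and $|x|\le M_0$ in $S_\sigma$, then the covariance of $x$ and $u$ over long times is $O(1/\Omega)$.*
3. *If $q\le B$, then every solution of (2) tends to zero, and the only bounded solution is $u=0$.*

*Proof.* We have $|g|\le M$ for $t\in S_\sigma$ and $|\operatorname{Im}u|\le2$, with a fixed $M$. Put $\mu=M/\Omega$. Since $\frac d{dt}|z|\le-\frac B2|z|+\mu$, every solution enters the disc $|z|\le3\mu/B$, and bounded solutions always lie in it.

Apply Lemma 1 in case (O), with $K$ of radius $3\mu/B+1$, $\ell=-Bz/2$ and $N=\lceil2\sigma\Omega\rceil$. Its hypothesis holds because $\varepsilon\le3\mu+2B$ is small. The field $h$ is tangent to the circles about the origin, so

$$
\tfrac d{dt}|\zeta|\le-\tfrac B2|\zeta|+|r|,\qquad |r|\le C\mu q .\tag{6}
$$

Item 1 follows from $|\partial_\zeta r(0,t)|\le C\mu q^2\le B/4$. For item 3, Cauchy's estimate gives $|r|\le C\mu q|\zeta|\le B|\zeta|/4$ on $K$. Thus $|\zeta(t)|\le e^{-B(t-s)/4}|\zeta(s)|$, and for a bounded solution we let $s\to-\infty$.

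For item 2 put $w=e^{i\Omega t}(z_1+iz_2)$. After a transient, (5) and (6) give $|\dot w|\le3\mu$ and $|w|\le C\mu(q/B+1)$. Extend $w$ as a constant before the end of the transient. By (4), the entire function $\tilde w=\varphi*w$ satisfies

$$
|w-\tilde w|\le C\mu\ \text{ on }\mathbb R,\qquad |\tilde w|\le Ce^{\delta\sigma\Omega}\sup|w|\ \text{ in }S_\sigma .
$$

In the time averages of $xe^{-i\Omega t}\tilde w$ and $e^{-i\Omega t}\tilde w$, move the contour towards $\operatorname{Im}t=-\sigma$. The vertical ends contribute nothing in the long-time limit. Both averages are therefore at most $Cq\sup|w|\le C\mu$. Since $u=\operatorname{Re}(e^{-i\Omega t}w)$, the claim follows. ∎

*Proof of Theorem 1.* We first show that bounded drives satisfy $|\dot x|\le CL$. Let $v=\sup\dot x$, so that $Bv\le1+A$, and suppose that $v$ is large. In the variables $(x,\eta)$, with $\eta=\dot x-v$, the master has the form (R) with

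$$
\Omega=v,\qquad\ell=(0,-B(v+\eta)),\qquad f=(\eta,-p\sin x).
$$

Here $\varepsilon\le C$ for $\sigma=1$. Take $\delta=\frac12$ and $N=\lfloor c'v\rfloor$ with $c'$ small. The Hamiltonian of $h$ does not depend on the angle, so

$$
\dot\zeta_2=-B(v+\zeta_2)+O(e^{-c'v}),\qquad\zeta_2=\eta+O(1/v).
$$

If $v\ge CL$ with $C$ large, then $\dot\zeta_2\le-Bv/4$ while $|\zeta_2|\le\frac12$. Start at a time when $\eta>-\frac18$ and go backwards. Then $\zeta_2$ reaches $\frac12$, where $\eta>0$, contrary to the definition of $v$. The symmetry $x\to-x$ bounds $\inf\dot x$.

By Cauchy's existence theorem, every bounded drive is now holomorphic in $S_{c/L}$ with $|\operatorname{Im}x|\le1$. Item 3 of Proposition 1, with $\delta=\frac12$, applies when $\Omega\ge2L^2/c$. So for $k\ge CL^4$ every bounded solution of (1) has $u=0$.

Finally, $\dot x,u,\dot u$ are bounded forward in time for any solution. Every limit of its shifts by multiples of $2\pi/\omega$, with $x$ taken modulo $2\pi$, is a bounded solution. Hence $(u,\dot u)\to0$. ∎

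**Singularities of the drive.** Let $x$ be a nonconstant periodic drive at $B=0$. Thus $x(t+T)-x(t)\in2\pi\mathbb Z$, where $T=2\pi/\nu$ is a multiple of $2\pi/\omega$. Let $\sigma_x$ be its width, and write

$$
F=p\sin x=\sum_nF_ne^{i\omega_nt},\qquad\omega_n=n\nu .
$$

**Lemma 2.** *The width $\sigma_x$ is finite, and the width of a horseshoe is the infimum of the widths of its periodic drives. If $p$ has no zero on $\operatorname{Im}t=\sigma_x$, there is $J$ such that any $J$ consecutive large integers include an $n$ with*

$$
|F_n|\ge e^{-\sigma_x\omega_n}.\tag{7}
$$

*Proof.* Suppose that $x$ is holomorphic on a disc $|t-t_0|\le d$ where $|p|\ge c_0$. We claim that

$$
e^{|\operatorname{Im}x(t_0)|}\le1+48/(c_0d^2).\tag{8}
$$

We use the standard device of choosing a point $t_1$ that maximizes $(d-|t-t_0|)^2e^{|\operatorname{Im}x(t)|}$. Put $d_1=(d-|t_1-t_0|)/2$. On $|t-t_1|\le d_1$ we have $|\operatorname{Im}x|\le|\operatorname{Im}x(t_1)|+\ln4$. Carathéodory's inequality gives $|\ddot x(t_1)|\le6/d_1^2$, and hence $c_0\sinh|\operatorname{Im}x(t_1)|\le6/d_1^2$. Since $d^2e^{|\operatorname{Im}x(t_0)|}\le4d_1^2e^{|\operatorname{Im}x(t_1)|}$, (8) follows.

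If $x$ were entire, (8) would give $\operatorname{Im}x\to0$ as $|\operatorname{Im}t|\to\infty$. The periodic harmonic function $\operatorname{Im}x$ would vanish, and $x$ would be constant. So $\sigma_x<\infty$.

Suppose next that all periodic drives of a horseshoe extend to $S_s$ with $s>\sigma$. Choose $s'\in(\sigma,s)$ with $p\neq0$ on $\operatorname{Im}t=s'$. By (8) and the maximum principle, their imaginary parts are uniformly bounded in $S_{s'}$. Periodic drives are dense, so Montel's theorem extends every drive to $S_{s'}$. This is a contradiction.

Now let $t_*$ be a singular point on $\operatorname{Im}t=\sigma_x$, and put $w=ix$. Then $\ddot w=-p\sinh w$. Along $t=t_*-id$, $d\downarrow0$, (8) gives $e^{|\operatorname{Re}w|}\le C/d^2$. The energy $E=\dot w^2/2+p\cosh w$ has derivative $\dot p\cosh w$, so $E=O(1/d)$.

We also have $e^{|\operatorname{Re}w|}\ge c/d^2$ for small $d$. Otherwise $d^2e^{|\operatorname{Re}w|}$ would be small at some small $d$, and so would $d|\dot w|$, by the energy bound. The equation rescaled by $d$ would then continue $w$ to a disc of radius $2d$, which contains $t_*$.

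Replacing $x$ by $-x$ if necessary, we thus have $|e^w|\asymp d^{-2}$. Consequently

$$
\dot w^2=-pe^w+O(1/d),\qquad\ddot w=\tfrac12\dot w^2+O(1/d).
$$

Hence $\frac d{dt}(1/\dot w)=-\frac12+O(d)$. On the vertical line this gives

$$
\dot w=-\frac2{t-t_*}+O(1),\qquad pe^w=-\frac{4+O(d)}{(t-t_*)^2}.
$$

To leave that line, put $t=t_*+ds$ and $W=w+\ln(-p(t_*)d^2/4)$. Then $W_{ss}=2(1+O(d))e^W+O(d^4)e^{-W}$. At $s=-i$ the data agree up to $O(d)$ with those of the solution $-2\ln s$ of $W_{ss}=2e^W$. By continuous dependence, $W_s=-2/s+O(d)$ near the closed lower half of the circle $|s|=1$.

Therefore $t_*$ is an isolated singular point on the boundary line, and $\dot x=\pm2i/(t-t_*)+O(1)$ near it inside the strip.

Let $t_1,\dots,t_J$ be the singular points in one period, with coefficients $\rho_j=\pm2i$. The function

$$
\dot x-\sum_j\frac{i\nu\rho_j}{1-e^{-i\nu(t-t_j)}}
$$

is bounded on $0\le\operatorname{Im}t<\sigma_x$. By Parseval's identity its coefficient of $e^{-i\omega_nt}$ is $o(e^{-\sigma_x\omega_n})$. Since $F=-\ddot x$,

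$$
|F_n|=\nu\omega_ne^{-\sigma_x\omega_n}\Bigl|\sum_j\rho_je^{i\omega_n\operatorname{Re}t_j}+o(1)\Bigr| .
$$

The numbers $e^{i\nu\operatorname{Re}t_j}$ are distinct. By the Vandermonde determinant, the sum has modulus at least $c$ for one of any $J$ consecutive $n$. This proves (7). ∎

**Resonant responses.** Suppose that $x$ has no multiplier 1. Its continuation $x_B=x+O(B)$ is then smooth in $B$. Fix $\sigma'<\sigma_x$.

**Lemma 3.** *For large $n$, small $B$, any $R\ge1$ and real $\tau$, there are a coupling $k=\omega_n^2+O(1/R)$, a $T$-periodic function $V=O(1/\omega_n)$ and a number*

$$
\Gamma=2|F_n|\sin(\omega_n\tau+\arg F_n)-B\omega_nR+O(B)+O\!\left(\frac{e^{-\sigma'\omega_n}}{\omega_nR}\right),\tag{9}
$$

*all continuous in $\tau$, with the following property. If $\Gamma=0$, then $u(t+\tau)=R\cos\omega_nt+V(t)$ solves (2) with drive $x_B$. The estimates are uniform in $n,B,R,\tau$.*

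*Proof.* We seek $U=R\cos\omega_nt+V$, with $V$ orthogonal to $e^{\pm i\omega_nt}$, such that

$$
\ddot U+B\dot U+kU+g(t+\tau,U)=\Gamma\sin\omega_nt .\tag{10}
$$

Let $Q$ remove the modes $\pm n$, and put $\kappa=k-\omega_n^2$. Then (10) is equivalent to

$$
\begin{gathered}
\kappa=-\frac2R\langle g\cos\omega_nt\rangle,\qquad\Gamma=-B\omega_nR+2\langle g\sin\omega_nt\rangle,\\
\ddot V+\omega_n^2V=-Q\,[B\dot V+\kappa V+g].
\end{gathered}
$$

For $|j|\ne n$ we have $|n^2-j^2|\ge\max(n,|j|)\,\bigl||j|-n\bigr|$. By the Cauchy–Schwarz inequality, the inverse of $d^2/dt^2+\omega_n^2$ on the range of $Q$ is therefore bounded, uniformly in $n$, from $L^2$ to the norm $\omega_n\|V\|_\infty+\|\dot V\|_\infty$.

The functions $g$ and $\partial_ug$ are bounded independently of $R$. The equation for $V$ is thus a contraction on a fixed ball, with constant $O(B+1/\omega_n)$. Its solution depends on $B$ with bounded derivative, so

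$$
\Gamma=\Gamma|_{B=0}-B\omega_nR+O(B).
$$

Now let $B=0$. The contraction also works for complex $\tau$ with $|\operatorname{Im}\tau|\le\sigma'$, and its solution is holomorphic in $\tau$. A time shift by $2\pi/\omega_n$ preserves $\cos\omega_nt$ and $\sin\omega_nt$. By uniqueness, $\Gamma$ and $\kappa$ therefore have period $2\pi/\omega_n$ in $\tau$.

Put $G(t,u)=-p\cos(x+u)-uF$, so that $\partial_uG=g$. Multiplying (10) by $\dot U$ and averaging gives

$$
\tfrac12\omega_nR\,\Gamma=\langle G_t(t+\tau,U)\rangle=-R\langle\dot F(t+\tau)\cos\omega_nt\rangle+O(1)
$$

throughout the strip. Hence $\Gamma$ is the first term of (9) plus a remainder $O(1/\omega_nR)$. This remainder is holomorphic and has period $2\pi/\omega_n$. On the real axis it therefore differs from its mean by $O(e^{-\sigma'\omega_n}/\omega_nR)$. In the same way, $\partial_\tau\kappa=O(\omega_ne^{-\sigma'\omega_n}/R)$ for real $\tau$.

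It remains to bound the mean. The action $I(\tau)=\langle\dot U^2/2-kU^2/2-G\rangle$ is periodic. Since $\partial_\tau U$ is orthogonal to $\sin\omega_nt$,

$$
-2I'(\tau)=\omega_nR\,\Gamma+\partial_\tau\kappa\,\bigl(R^2/2+\langle V^2\rangle\bigr).
$$

The mean of $\omega_nR\,\Gamma$ thus equals that of $-\partial_\tau\kappa\,\langle V^2\rangle$, which is $O(e^{-\sigma'\omega_n}/\omega_nR)$. This proves (9). ∎

*Proof of Theorem 2.* Finiteness of $\sigma$ is part of Lemma 2.

*Upper bounds.* Fix any $s<\sigma$. By compactness and continuous dependence along vertical segments, all drives in $\Lambda_B$ are holomorphic in $S_s$ for small $B$, with uniformly bounded imaginary part. In the oscillating case $x$ itself is uniformly bounded there.

In that case the variance of $x$ on intervals of unit length is also bounded below, since it is continuous and positive on the compact set $\Lambda_0$. The same lower bound then holds for the long-time variance. As $\operatorname{cov}(x_1,x_2)=\operatorname{var}x+\operatorname{cov}(x,u)$, item 2 of Proposition 1 gives positive correlation. Applying Proposition 1 with $s\uparrow\sigma$ and $\delta\downarrow0$ yields all three upper bounds.

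*Lower bound for $k_{\rm CS}$.* By Lemma 2, choose a periodic drive $x$ in $\Lambda_0$ with $\sigma_x$ as close to $\sigma$ as desired, and with $p\neq0$ on $\operatorname{Im}t=\sigma_x$. Take the largest $n$ satisfying (7) and

$$
B\le\omega_n^{-2}e^{-(2\sigma_x-\sigma')\omega_n},
$$

and put $R=e^{(\sigma_x-\sigma')\omega_n}$. By Lemma 2, $\omega_n=(1+o(1))L/(2\sigma_x-\sigma')$. All terms in (9) after the first are $o(|F_n|)$, so $\Gamma$ changes sign as $\tau$ varies. This gives a nonzero periodic error at $k=\omega_n^2+O(1)$. Now let $\sigma'\uparrow\sigma_x$ and $\sigma_x\to\sigma$.

*Lower bound for $k_{\rm PF}$.* Take instead the largest $n$ satisfying (7) and $B\le\omega_n^{-5}e^{-2\sigma_x\omega_n}$, and put $R=\omega_n^3e^{\sigma_x\omega_n}$. Then $\omega_n=(1+o(1))L/2\sigma_x$. Again the later terms of (9) are $o(|F_n|)$, so $\Gamma$ has a zero with $\omega_n\tau+\arg F_n=\pi+o(1)$.

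The $n$th Fourier coefficient of $x_B$ is $F_n/\omega_n^2+O(B)$, and $BR\to0$. Therefore

$$
\operatorname{cov}(x_B,u)=-(1+o(1))\frac{R|F_n|}{\omega_n^2}+o(1)\le-\frac{\omega_n}2 .
$$

The variance of $x_B$ is bounded, so this response is negatively correlated with the drive. Let $\sigma_x\to\sigma$.

*Attraction.* At the coupling found for $k_{\rm CS}$, consider the period-$T$ map of (5). Since $\Omega T=2\pi n+o(1)$, its derivative is everywhere close to the identity. Its determinant is $e^{-BT}$, and it maps the absorbing disc into its interior.

The fixed points form a compact analytic set. If this set were infinite it would contain a closed curve, whose interior would be invariant, contrary to area contraction. So there are finitely many fixed points, and their indices sum to 1.

The origin is a sink, because $k>k_{\rm LE}$. The nonzero fixed points therefore have total index zero, and one of them has index at least zero. Its multipliers are near 1 and have product below 1. It is thus either a sink, or it has multipliers $1,e^{-BT}$ and attracts on at least one side of its center manifold. In both cases it attracts an open set. ∎

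**Existence of drives.** Horseshoes are known for small $A$ [16]. The following statement covers strong forcing too.

**Proposition 2.** *For each $\omega$, and every $A>0$ outside a discrete set, the undamped master has an oscillating periodic orbit with no multiplier 1.*

*Proof.* Fix an even integer $m>\max(\omega,2)$ and put $t_m=\pi m/\omega$. Consider solutions with $x(0)=x(t_m)=0$ and $x>0$ in between. Odd reflection makes them $2t_m$-periodic. Their data $(A,\dot x(0))$ form an open and closed part of the zero set of an analytic shooting function, because zeros of $x$ are simple.

For bounded $A$, $\dot x(0)$ is bounded above by Rolle's theorem. It is also bounded away from zero. Otherwise the lowest Dirichlet eigenvalue of $-d^2/dt^2-p$ would vanish, whereas the test function $\sin(\omega t/m)$ shows that it is at most $\omega^2/m^2-1<0$.

At $A=0$ there is exactly one such solution, and the curve crosses $A=0$ transversally, since the libration period has positive derivative. A real-analytic curve continues analytically through its singular points [17]. This branch cannot close up, as it crosses $A=0$ only once. It therefore reaches every $A>0$.

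The determinant of the monodromy matrix minus the identity is analytic along the branch. The subharmonic Melnikov function is a nonzero multiple of $\sin\omega t_0$ for even $m$ [16], so this determinant is nonzero for small $A\ne0$ [15]. Its zeros are therefore discrete. ∎

For all $A\ge1$ outside a discrete set, the threshold for arbitrary initial conditions of both pendula thus lies between $cL^2$ and $CL^4$.

## III. Coupled non-identical pendula

The slave now obeys

$$
\ddot x_2+B\dot x_2+\bigl(1+(A+\Delta A)\cos\omega t\bigr)\sin x_2=k(x_1-x_2),\tag{11}
$$

with $|\Delta A|\le1$ and the same master. Following the auxiliary system approach [3], we say that GS is *global* if any two responses to the same drive converge to each other.

**Theorem 3.** *For small $B$, GS is global and*

$$
\limsup_{t\to\infty}|x_2-x_1|\le C|\Delta A|/k\tag{12}
$$

*in each of the following cases:*

1. *the drive is arbitrary and $k\ge CL^4$;*
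2. *the drive lies in $\Lambda_B$ and $k\ge(\frac94+\alpha)L^2/\sigma^2$, for any fixed $\alpha>0$.*

*Proof.* The error obeys (5) with $\Delta A\cos\omega t\,\sin(x+u)$ added to $g$. The new field is still Hamiltonian and bounded, and it is holomorphic in $\Delta A$ for $|\Delta A|\le2$. We apply Lemma 1 as in Proposition 1, on the strips used for Theorems 1 and 2. In both cases the constants can be chosen so that $q\le B^{3/2}$.

Both $\Psi(0,t)$ and $r(0,t)$ vanish at $\Delta A=0$. Schwarz's lemma and Cauchy's estimate give

$$
|\Psi(0,t)|\le C|\Delta A|\mu/\Omega,\qquad|r(0,t)|\le C|\Delta A|\mu q,\qquad|\partial_\zeta r|\le C\mu q\le B/8 .
$$

By (6), every bounded solution satisfies $|\zeta|\le C|\Delta A|\mu q/B\le C\mu B^{1/2}$.

The field $h$ is odd and its linear part is skew. On this small disc the symmetric part of $\partial_\zeta h$ is therefore at most $C\mu|\zeta|^2\le C\mu^3B\le B/8$. The distance between two bounded solutions then decays at rate $B/4$. Starting from $t=-\infty$ shows that they coincide.

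The unique bounded solution satisfies

$$
|u|\le|\Psi(0,t)|+2|\zeta|\le C|\Delta A|\,\mu\,(\Omega^{-1}+q^{1/3}).
$$

In both cases the strip has half-width at least $c/\sqrt\Omega$, so $q^{1/3}\le C/\Omega$. Hence $|u|\le C|\Delta A|/k$. Taking limits of time shifts, as in Theorem 1, gives global GS and (12) for arbitrary initial data. ∎

In these ranges GS and AS hold together. A coupling proportional to $|\Delta A|$ is enough to keep the error below a given tolerance, which is consistent with the linear trend reported in [5].

## IV. Conclusion

For weakly damped identical pendula, a negative conditional exponent and the phase flip do not together ensure CS. Both conditions hold above about $L^2/4\sigma^2$, but resonant non-synchronous responses survive up to four times that coupling. The phase-flip and CS thresholds are both asymptotically exact, and the master enters them only through the distance $\sigma$ to its nearest complex-time singularity. For arbitrary drives, the sufficient coupling falls from order $B^{-2}$ to order $\ln^4(1/B)$. Non-identical pendula reach global GS, with an error of order $|\Delta A|/k$, above about $9L^2/4\sigma^2$.

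These results are asymptotic in $B$ and give no numerical threshold at the value $B=1$ used in [5]. The thresholds concern every drive in a set. In a horseshoe the failures we exhibit occur on its periodic orbits, and we make no claim about a typical chaotic orbit. The negatively correlated responses have a Pearson coefficient of small modulus, and we have not studied their stability. It remains open whether the bounds for $k_{\rm LE}$ and for GS are sharp, and where between $L^2$ and $L^4$ the threshold for arbitrary drives lies.
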